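\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}

\title{Maximizing independent sets of graphs with fixed chromatic number and minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engbers, Keough and Short found the $k$-chromatic $\ell$-connected graph on $n$ vertices with the most independent sets when $n$ is sufficiently large. They conjectured that the same graph is extremal for every admissible $n$, and that it also has the most independent sets of each size $t\ge3$. We settle the first conjecture: it holds, even with minimum degree in place of connectivity, except that the join of a $5$-cycle and a clique exceeds the bound by one. We disprove the second conjecture for every $t\ge 3$. We then show that it does hold once $n\ge 7\max\{k,\ell\}^2$, and that the quadratic order of this threshold is best possible.
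\end{abstract}

\section{Introduction and statement of results}

For a finite simple graph $G$, let $i_t(G)$ be the number of independent sets of size $t$, and let $i(G)=\sum_{t\ge0}i_t(G)$. We write $\chi(G)$, $\delta(G)$ and $\alpha(G)$ for the chromatic number, minimum degree and independence number. The edgeless graph on $m$ vertices is $E_m$, and $\cup$ and $\vee$ denote disjoint union and join.

The effect of a minimum degree condition on these counts is well understood. Galvin \cite{Galvin} proved that $K_{\ell,n-\ell}$ maximizes $i(G)$ among $n$-vertex graphs with $\delta(G)\ge\ell$ when $n$ is large, and Cutler and Radcliffe \cite{CR} found the maximum for all $n$. For independent sets of a fixed size $t\ge3$, the problem was solved by Gan, Loh and Sudakov \cite{GLS} when $n\ge2\ell$, and by Chase \cite{Chase} in general.

Since $K_{\ell,n-\ell}$ is bipartite, prescribing the chromatic number changes the answer. Engbers and Erey \cite{EE} found the maximizers among $k$-chromatic graphs and among connected $k$-chromatic graphs. Engbers, Keough and Short \cite{EKS} considered higher connectivity, where the following graph plays the central role.

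\begin{convention}
A triple $(n,k,\ell)$ is \emph{admissible} if $0\le\ell<k\le n$, or if $3\le k\le\ell$ and $n\ge2\ell$. For such a triple, let
\[
G^*=\begin{cases}
K_\ell\vee(K_{k-\ell}\cup E_{n-k})&\text{if }k\ge\ell+1,\\
(K_{k-1}\cup E_{\ell-k+1})\vee E_{n-\ell}&\text{if }k\le\ell+1.
\end{cases}
\]
The two descriptions agree when $k=\ell+1$.
\end{convention}

The graph $G^*$ is $k$-chromatic and $\ell$-connected, and
\[
i(G^*)=\begin{cases}
(k-\ell+1)2^{n-k}+\ell&\text{if }k\ge\ell+1,\\
2^{n-\ell}+k2^{\ell-k+1}-1&\text{if }k\le\ell+1.
\end{cases}
\]
It is shown in \cite{EKS} that $G^*$ maximizes $i(G)$ among $k$-chromatic graphs with $\delta(G)\ge\ell$, provided that $n$ is sufficiently large in terms of $k$ and $\ell$. The fixed-size problem is solved there for $3$-chromatic $2$-connected graphs. Section 5 of \cite{EKS} makes two conjectures about $k$-chromatic $\ell$-connected graphs, each stated separately for $k\le\ell$ and $k>\ell$. The first is that the assumption of large $n$ can be removed. The second is that $G^*$ also maximizes $i_t(G)$ for every $t\ge3$.

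Our main result settles the first conjecture in both ranges.

\begin{theorem}\label{thm-total}
Let $(n,k,\ell)$ be admissible, and let $G$ be an $n$-vertex graph with $\chi(G)\ge k$ and $\delta(G)\ge\ell$. Then
\[
i(G)\le i(G^*),
\]
unless $k=\ell+1\ge3$ and $G=C_5\vee K_{k-3}$, in which case $i(G)=i(G^*)+1$.
\end{theorem}

An $\ell$-connected graph has minimum degree at least $\ell$, and the exceptional graph is itself $k$-chromatic and $(k-1)$-connected. So Theorem \ref{thm-total} gives the exact maximum over $k$-chromatic $\ell$-connected graphs for every admissible triple.

For the second conjecture we prove the following.

\begin{theorem}\label{thm-size}
Let $(n,k,\ell)$ be admissible, and let $G$ be an $n$-vertex graph with $\chi(G)\ge k$ and $\delta(G)\ge\ell$. If $n\ge7\max\{k,\ell\}^2$, or if $3\ell\le2k-2$, then
\[
i_t(G)\le i_t(G^*)\qquad\text{for all }t\ge3.
\]
\end{theorem}

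Without a restriction of this kind the second conjecture is false. For $4\le k\le\ell$ and $n\ge2\ell$, consider the $k$-chromatic $\ell$-connected graph
\[
G'=(K_{k-2}\cup E_{\ell-k+2})\vee(K_2\cup E_{n-\ell-2}).
\]

\begin{theorem}\label{thm-counter}
If $4\le k<\ell$ and $2\ell\le n<2\ell+(k-3)(\ell-k)$, then $i_3(G')>i_3(G^*)$. If $t\ge3$, $k=4$, $\ell\ge2t-1$ and $n=2\ell$, then $i_t(G')>i_t(G^*)$.
\end{theorem}

Taking $k=\lfloor\ell/2\rfloor$ gives counterexamples with $(1/4+o(1))\ell^2$ vertices. Hence the threshold in Theorem \ref{thm-size}, as a function of $\max\{k,\ell\}$, is optimal up to its constant.

When $k>\ell$, our proofs count the independent sets that leave a critical subgraph, which reduces the problem to critical graphs. Critical graphs and the range $k\le\ell$ of Theorem \ref{thm-total} are then treated together, by an induction that feeds back into the first range. As in \cite{CR}, we separate graphs having a nearly independent non-neighborhood from graphs in which an averaging argument succeeds. For $k\le\ell+1$, Theorem \ref{thm-size} is proved by a stability argument of the kind used in \cite{Engbers,EKS}, in which every departure from $K_{\ell,n-\ell}$ is charged a definite loss. The use of Goodman's formula to measure that loss, and the passage from triples to larger sets, follow \cite{GLS}.

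\section{Proofs of Theorems \ref{thm-total}, \ref{thm-size} and \ref{thm-counter}}

A graph is \emph{$k$-critical} if it has chromatic number $k$ and deleting any vertex lowers its chromatic number. Such a graph has minimum degree at least $k-1$, and every graph with $\chi\ge k$ has an induced $k$-critical subgraph. A vertex is not counted among its own non-neighbors. Let $P(G,x)=\sum_t i_t(G)x^t$. We use the following published results.

\begin{itemize}
\item (Gallai \cite{Gallai}) A $k$-critical graph with connected complement has at least $2k-1$ vertices.
\item (Zykov \cite{Zykov}) If $a\le N\le2a$, and $G$ has at most $N$ vertices and $\alpha(G)\le a$, then $P(G,x)\le(1+2x)^{N-a}(1+x)^{2a-N}$ for $x\ge0$.
\item (Goodman \cite{Goodman}) In an $N$-vertex graph, the number of triples spanning exactly one or two edges is $\frac12\sum_v d(v)(N-1-d(v))$.
\item (Gan, Loh and Sudakov \cite{GLS}) If $G$ has $N\ge2d$ vertices and $\delta(G)\ge d$, then $i_t(G)\le\binom{N-d}{t}+\binom dt$ for $t\ge3$.
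\end{itemize}

The first lemma is the reduction to critical graphs. When $k>\ell$, we put
\[
u=k-\ell,\qquad p=n-k,\qquad f_t(x)=\binom xt+u\binom x{t-1},
\]
so that $i_t(G^*)=f_t(p)$ for $t\ge2$. Suppose that $H$ is $k$-critical and has $k+q$ vertices. Each vertex of $H$ has at most $q$ non-neighbors in $H$. Therefore, for $r\ge1$, a set $S\subseteq V(H)$ contains at most $|S|\gamma_r$ independent $r$-sets, where
\[
\gamma_r=\frac1r\binom q{r-1}.
\]
Note that $\binom qr=(q-r+1)\gamma_r$.

\begin{lemma}\label{lem-core}
Let $k>\ell$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge\ell$, and let $H$ be an induced $k$-critical subgraph on $k+q$ vertices. Let $M_t$ be the number of independent $t$-sets of $G$ not contained in $V(H)$.
\begin{enumerate}
\item[(a)] For $t\ge3$, we have $M_t\le f_t(p)-f_t(q)-(p-q)(u-1)(t-2)\gamma_{t-1}$.
\item[(b)] We have $\sum_{t\ge2}M_t\le\sum_{t\ge2}(f_t(p)-f_t(q))$. The inequality is strict if $q=2<p$ and $\alpha(H)\le2$.
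\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=V(G)\setminus V(H)$ and $a=|W|=p-q$. Let $N_j$ be the number of $j$-subsets of $W$ that are not independent, so $N_1=0$. If $v\in W$ has $y_v$ neighbors in $W$, then it has at most $k+q-(\ell-y_v)=q+u+y_v$ non-neighbors in $H$. Thus an independent $j$-set $J\subseteq W$ has at most $q+u+\frac1j\sum_{v\in J}y_v$ common non-neighbors in $H$.

Summing over the independent $j$-sets $J\subseteq W$, we claim that
\[
\sum_J\frac1j\sum_{v\in J}y_v\le c_jN_{j+1},\qquad\text{where $c_1=2$ and $c_j=1$ for $j\ge2$.}
\]
Indeed, $\sum_J\sum_{v\in J}y_v$ counts the triples $(J,v,w)$ with $v\in J$, $w\in W$ and $v\sim w$. For each such triple, $J\cup\{w\}$ is a non-independent set all of whose edges contain $w$. A set with exactly one edge arises from two triples. A set with more edges determines $w$, and so arises from at most $j$ triples. This proves the claim.

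Classifying independent sets by their intersection with $W$ now gives
\begin{equation}\label{eq-core}
M_t\le\binom at-N_t+\sum_{j=1}^{t-1}\gamma_{t-j}\left[(q+u)\left(\binom aj-N_j\right)+c_jN_{j+1}\right].
\end{equation}
Let $t\ge3$. The coefficient of $N_t$ on the right is zero. For $2\le j<t$ and $r=t-j$, the coefficient of $N_j$ is $c_{j-1}\gamma_{r+1}-(q+u)\gamma_r$. This is at most $-u\gamma_r$, because $2\gamma_{r+1}\le\binom qr\le q\gamma_r$. So all terms involving the $N_j$ may be discarded. Next,
\[
(q+u)\gamma_r=f_r(q)-(u-1)(r-1)\gamma_r
\quad\text{and}\quad
f_t(p)=\sum_{j=0}^t\binom aj f_{t-j}(q),
\]
where $f_0=1$ and the second identity is Vandermonde's. Substituting, and keeping the negative term only for $j=1$, proves (a).

For $t=2$, inequality \eqref{eq-core} reads $M_2\le f_2(p)-f_2(q)+N_2$. For $t=3$, keeping the term in $N_2$ gives $M_3\le f_3(p)-f_3(q)-uN_2$. Since $u\ge1$, summing over $t$ gives the inequality in (b). If $q=2<p$ and $\alpha(H)\le2$, then the term $j=1$ of \eqref{eq-core} for $t=4$ is positive, although there are no sets of the kind it counts. So the inequality is then strict.
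\end{proof}

We also need a small refinement of Zykov's bound.

\begin{lemma}\label{lem-zykov}
Let $\mu\ge2$ and $m\ge2\mu-1$. Suppose that $R$ has at most $m$ vertices, that $\alpha(R)\le m-\mu$, and that $R\ne\mu K_2\cup E_{m-2\mu}$. Then for $x\ge0$,
\[
P(R,x)\le(1+3x)(1+2x)^{\mu-2}(1+x)^{m-2\mu+1}.
\]
\end{lemma}

\begin{proof}
Let $Z=(1+2x)^{\mu-2}(1+x)^{m-2\mu+1}$. If $R$ has fewer than $m$ vertices, Zykov's theorem gives $P(R,x)\le(1+2x)Z$. If some vertex $w$ has degree at least two, then $R-N[w]$ has at most $m-3$ vertices and independence number at most $m-\mu-1$. Two applications of Zykov's theorem give
\[
P(R,x)=P(R-w,x)+xP(R-N[w],x)\le(1+2x)Z+xZ.
\]
Otherwise $R$ has $m$ vertices, and its edges form a matching of size at least $\mu+1$. The bound then follows from $(1+2x)^3\le(1+3x)(1+x)^3$.
\end{proof}

The next lemma is the main inductive step. It includes the case $k=\ell+1$ so that it can be applied to critical graphs.

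\begin{lemma}\label{lem-step}
Let $3\le k\le\ell+1$ and $s\ge\max\{k,\ell\}$, with $(s,\ell)\ne(3,2)$. Assume that Theorem \ref{thm-total} holds for graphs with fewer than $n=s+\ell$ vertices. If $G$ has $n$ vertices, $\chi(G)\ge k$ and $\delta(G)\ge\ell$, then
\[
i(G)\le2^s+A-1,\qquad\text{where }A=k2^{\ell-k+1}.
\]
\end{lemma}

\begin{proof}
The quantity $A$ decreases as $k$ grows. Thus $A\ge\ell+1$, and $A\ge2\ell$ if $k\le\ell$. We use the inductive assumption in the following form. If $R$ has $N<n$ vertices, $\chi(R)\ge\kappa$ and $\delta(R)\ge d$, where $d<\kappa$, then
\begin{equation}\label{eq-ind}
i(R)\le(\kappa-d+1)2^{N-\kappa}+d.
\end{equation}
We apply this only with $d\le1$, or with $d=2$ and $\kappa\ge5$, so the exceptional graph never arises.

Let $I$ be a maximum independent set, and write $\alpha=|I|=s-j$. The degree condition gives $j\ge0$. The graph $B=G-I$ has $\ell+j$ vertices, with $\chi(B)\ge k-1$ and $\delta(B)\ge\ell-s+j$. Each vertex of $I$ has at most $j$ non-neighbors in $B$.

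For an independent set $J$ of $B$, let $m(J)$ be the number of vertices of $I$ with no neighbor in $J$. The choice of $I$ and double counting give
\begin{equation}\label{eq-m}
m(J)\le\alpha-|J|,\qquad\sum_{|J|=r}m(J)\le\alpha\binom jr.
\end{equation}
Moreover,
\[
i(G)=M+i(B),\qquad\text{where }M=\sum_J\left(2^{m(J)}-1\right)
\]
counts the independent sets meeting $I$.

\medskip
\textbf{The case $j=0$:} Here $M=2^s-1$, and $i(B)\le A$ by \eqref{eq-ind}.

\medskip
\textbf{The case $j=1$:} By \eqref{eq-m} and convexity, the singletons $J$ contribute at most $(2^{s-2}-1)+1$ to $M$. So
\begin{equation}\label{eq-j1}
M\le3\cdot2^{s-2}-1,
\end{equation}
with equality only if the nonzero values of $m$ on singletons are exactly $s-2$ and $1$. It therefore suffices to show that $i(B)\le A+2^{s-2}$.

Suppose that $s\ge\ell+1$. By \eqref{eq-ind} we have $i(B)\le2A$, and $A\le2^{s-2}$ unless $k=3$ and $s=\ell+1$. In that remaining situation $s\ge4$, $A=3\cdot2^{s-3}$, and $B$ has $s$ vertices and at least one edge. If $B$ has two or more edges, then $i(B)\le5\cdot2^{s-3}=A+2^{s-2}$. If it has exactly one, note that $m(\{b\})\le d_B(b)$ for each vertex $b$ of $B$, since $|I|=\ell$. Then $M\le2^{s-1}+1$, and
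\[
i(G)\le10\cdot2^{s-3}+1\le11\cdot2^{s-3}-1=2^s+A-1.
\]

Now suppose that $s=\ell$, so $k\le\ell$. Since $\delta(B)\ge1$, inequality \eqref{eq-ind} gives
\[
i(B)\le A+(k-2)2^{\ell-k+1}+1\le A+2^{s-2}+1.
\]
We are done unless equality holds in \eqref{eq-j1}. If it does, there are vertices $b,b'$ with $m(\{b\})=s-2$ and $m(\{b'\})=1$, whose non-neighborhoods in $I$ partition $I$. Thus $I\cup\{b,b'\}$ is $2$-colorable, and $\chi(B-b-b')\ge k-2$. Inside $B$, the vertex $b$ has at most one non-neighbor and $b'$ has at most $s-2$. Hence
\[
i(B)\le(k-1)2^{\ell-k+1}+2+2^{s-2}\le A+2^{s-2}.
\]

\medskip
\textbf{The case $j\ge2$ and $\alpha\le2$:} If $\alpha=1$, then $i(G)=1+s+\ell\le2^s+\ell$. If $\alpha=2$, then $s\ge4$ and $i(G)\le1+n(s+1)/2$. For $s\ge5$ this is at most $1+s(s+1)\le2^s$. For $s=4$ it equals $11+5\ell/2$, which is at most $15+A$ because $A\ge\ell+1$, and $A\ge8$ when $\ell=4$.

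\medskip
From now on $j\ge2$ and $\alpha\ge3$. Put $\mu=\min\{j,3\}$, so $s\ge\mu+3$. For each vertex $v$, the graph $G_v=G-N[v]$ has at most $s-1$ vertices and independence number at most $s-1-\mu$. Sharing each nonempty independent set equally among its vertices gives
\begin{equation}\label{eq-weights}
i(G)=1+\sum_v\int_0^1P(G_v,x)\,dx.
\end{equation}

\medskip
\textbf{Some $G_v$ is $\mu K_2\cup E_{s-1-2\mu}$:} Here $s\ge2\mu+1$. Let $Y=N(v)$ and $X=V(G)\setminus Y$, so $|Y|=\ell$ and $|X|=s$. An isolated vertex of $G[X]$ is adjacent to all of $Y$, and any other vertex of $X$ misses at most one vertex of $Y$. So at most $3^\mu-1$ independent sets meet both $X$ and $Y$. As $\chi(G[Y])\ge k-2$, inequality \eqref{eq-ind} gives
\[
i(G)\le\left(3^\mu2^{s-2\mu}-1\right)+(3^\mu-1)+A+(k-2)2^{\ell-k+1}.
\]
The last term is at most $2^{\ell-2}\le2^{s-2}$. This proves the lemma when $\mu=3$, since $26\le21\cdot2^{s-6}$. It also does so when $\mu=2$ and $s\ge6$, since $8\le3\cdot2^{s-4}$.

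When $\mu=2$ and $s=5$, we need the last term to be at most $6$. This holds unless $\ell=5$ and $k\le4$, and then $A\ge16$. In that situation Zykov's theorem gives $P(G_w,x)\le(1+2x)^2$ for all $w$. So \eqref{eq-weights} gives $i(G)\le1+130/3<47\le2^s+A-1$.

\medskip
We may now assume that Lemma \ref{lem-zykov}, with $m=s-1$, applies to every $G_v$. Substituting $y=1+x$ in \eqref{eq-weights}, we obtain
\begin{equation}\label{eq-w}
i(G)\le1+nw,\qquad\text{where }w=\int_1^2(3y-2)(2y-1)^{\mu-2}y^{s-2\mu}\,dy.
\end{equation}

\medskip
\textbf{The case $j\ge3$:} On $[1,2]$, the function $(3y-2)(2y-1)/y^3$ is largest at $1/y=(7-\sqrt{13})/6$, where it is less than $1.52$. Hence
\[
2sw\le0.76\,\frac{s}{s-2}\,(2^s-4).
\]
The right side is less than $2^s$ for $s\ge9$. For $s=6,7,8$ it is less than $69$, $132$, $256$ respectively. So always $2sw\le2^s+s-1$. Since $w\ge1$,
\[
i(G)\le1+2sw-(s-\ell)\le2^s+\ell\le2^s+A-1.
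\]

\medskip
\textbf{The case $j=2$:} Here $w=4$ for $s=5$ and $w=79/12$ for $s=6$. Also $3y-2\le\frac98y^2$, so for all $s$ we have $w\le\frac9{16}(2^s-2)/(s-1)$. By \eqref{eq-w}, it suffices that $nw+2\le2^s+A$. We check this in three ranges.
\begin{itemize}
\item If $s=\ell$ and $k\le5$, then $2^s+A\ge\frac{21}{16}2^s$. For $s=5,6$ we have $nw+2=42,81$ respectively, and for $s\ge7$ we have $nw\le\frac{21}{16}(2^s-2)$.
\item If $s=\ell+1$ and $k\le4$, then $2^s+A\ge\frac542^s$. For $s=5$ we have $nw+2=38$, and for $s\ge6$ we have $nw\le\frac54(2^s-2)$.
\item If $s=\ell+2$ and $k\le4$, then $2^s+A\ge\frac982^s$ and $nw\le\frac98(2^s-2)$.
\end{itemize}

For the other parameters we return to $i(G)=M+i(B)$. The empty set contributes $2^\alpha-1$ to $M$. By \eqref{eq-m} and convexity, singletons contribute at most $2(2^{\alpha-1}-1)+3$. Pairs contribute at most $(2^{\alpha-2}-1)+3$, and at most $3$ when $\alpha=3$. Thus $M\le9\cdot2^{s-4}+2$, and $M\le19$ when $s=5$. It suffices to show that
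\begin{equation}\label{eq-j2}
i(B)-A\le\begin{cases}12&\text{if }s=5,\\ 7\cdot2^{s-4}-3&\text{if }s\ge6.\end{cases}
\end{equation}
We apply \eqref{eq-ind} to $B$ with $\kappa=k-1$.
\begin{itemize}
\item If $s=\ell$ and $k\ge6$, then $s\ge6$, and $d=2$ gives
\[
i(B)-A\le(3k-8)2^{\ell-k+1}+2\le5\cdot2^{s-4}+2.
\]
\item If $s=\ell+1$ and $k\ge5$, then $d=1$ gives
\[
i(B)-A\le(3k-4)2^{\ell-k+1}+1\le11\cdot2^{s-5}+1.
\]
\item If $s=\ell+2$ and $k\ge5$, or if $s\ge\ell+3$, then $d=0$ gives
\[
i(B)-A\le3A\le9\cdot2^{s-5}.
\]
\end{itemize}
Each of these bounds implies \eqref{eq-j2}, and all parameters have now been covered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-total}]
We use induction on $n$, the case $n=1$ being trivial. If $k\le\ell$, the result is Lemma \ref{lem-step} with $s=n-\ell$. So assume that $k>\ell$. Write $c(R)=\sum_{t\ge2}i_t(R)$. Since $G$ and $G^*$ have the same order, we need only compare $c(G)$ with $c(G^*)=\sum_{t\ge2}f_t(p)$.

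Let $H$ be an induced $k$-critical subgraph of $G$, on $k+q$ vertices. We claim that
\begin{equation}\label{eq-crit}
c(H)\le2^{q+1}-q-2\qquad\text{unless }H=C_5\vee K_{k-3}.
\end{equation}
The graph $H$ is the join of a clique, possibly empty, and critical graphs $H_1,\dots,H_h$, each having more than one vertex and a connected complement. Say that $H_r$ is $k_r$-critical and has $k_r+q_r$ vertices. Then $k_r\ge3$, $q=\sum_r q_r$ and $c(H)=\sum_r c(H_r)$. Gallai's theorem gives $q_r\ge k_r-1\ge2$.

If $q_r=2$, then $H_r$ is $3$-critical on five vertices, so $H_r=C_5$ and $c(H_r)=5$. If $q_r\ge3$, then Lemma \ref{lem-step} applies to $H_r$ with $(k,\ell,s)$ replaced by $(k_r,k_r-1,q_r+1)$. It gives $c(H_r)\le2^{q_r+1}-q_r-2$. This proves \eqref{eq-crit} for $h\le1$. For $h\ge2$, since every $q_r\ge2$, we have
\[
c(H)\le\sum_r2^{q_r+1}\le2^q\le2^{q+1}-q-2.
\]
So \eqref{eq-crit} holds.

Now
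\[
\sum_{t\ge2}f_t(q)=2^{q+1}-q-2+(u-1)(2^q-1).
\]
Hence $c(H)\le\sum_{t\ge2}f_t(q)$, except when $u=1$ and $H=C_5\vee K_{k-3}$, where the inequality fails by exactly one. Adding Lemma \ref{lem-core}(b) proves the theorem outside this exception. In the exceptional situation $q=\alpha(H)=2$. If $G\ne H$, the inequality in Lemma \ref{lem-core}(b) is strict, which recovers the lost unit. If $G=H$, then $i(G)=k+8$ and $i(G^*)=k+7$.
\end{proof}

We turn to independent sets of a fixed size.

\begin{proof}[Proof of Theorem \ref{thm-size}]
When $k>\ell$, let $H$ and $q$ be as in Lemma \ref{lem-core}. Since $f_t(q)=\binom{q+1}t+(u-1)\binom q{t-1}$, part (a) of that lemma shows that it suffices to prove
\begin{equation}\label{eq-slack}
i_t(H)-\binom{q+1}t\le(u-1)\left[\binom q{t-1}+(p-q)(t-2)\gamma_{t-1}\right].
\end{equation}
We always have
\begin{equation}\label{eq-easy}
i_t(H)\le(k+q)\gamma_t=\binom{q+1}t+\frac{k-1}t\binom q{t-1}.
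\end{equation}
If $3\ell\le2k-2$, then $k>\ell$ and $u-1\ge(k-1)/3$, so \eqref{eq-slack} follows. In particular, the theorem holds for $\ell=0$. From now on, assume that $\ell\ge1$ and $n\ge7\max\{k,\ell\}^2$.

\medskip
\textbf{The case $k\ge\ell+2$:} If $q\ge k-2$, the theorem of Gan, Loh and Sudakov bounds the left side of \eqref{eq-slack} by $\binom{k-1}t$. If $q<k-2$, then \eqref{eq-easy} bounds it by $\frac{k-1}t\binom q{t-1}$. In either event the bound is zero for $t\ge k$, and is always at most
\[
\frac{k^2}{t(t-1)}\binom q{t-2}=\frac{k^2}t\gamma_{t-1}.
\]
The right side of \eqref{eq-slack} is nonnegative, and since $u\ge2$ it is at least $(p-t+2)\gamma_{t-1}$. For $t<k$ we have $p-t+2\ge k^2$, so \eqref{eq-slack} holds.

\medskip
\textbf{The case $k\le\ell+1$:} Let $s=n-\ell$, so $s\ge6\max\{k,\ell\}^2+2$. Call a vertex \emph{heavy} if it has at most $2\ell$ non-neighbors. Let $Q$ consist of $\ell$ heavy vertices, or of all the heavy vertices if there are fewer than $\ell$. Put $g=\ell-|Q|$ and $L=G-Q$, so $L$ has $s+g$ vertices.

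Write $d_L(z)=g+\varepsilon_z$ for $z\in V(L)$. By the degree condition, $\varepsilon_z\ge0$, and $z$ has at most $\min\{\varepsilon_z,\ell\}$ non-neighbors in $Q$. We measure the departure of $G$ from the expected structure by
\[
D=g+\sum_{z\in V(L)}\min\{\varepsilon_z,\ell\}.
\]
We first show that
\begin{equation}\label{eq-L3}
i_3(L)\le\binom s3-\frac{D(s-2)}6.
\end{equation}
If $g=0$, then $L$ has at least $D/2$ edges. Each edge lies in $s-2$ triples and each triple contains at most three edges, so \eqref{eq-L3} holds.

If $g>0$, Goodman's formula gives
\begin{align*}
i_3(L)&\le\binom{s+g}3-\frac12\sum_z(g+\varepsilon_z)(s-1-\varepsilon_z)\\
&=\binom s3+\binom g3-\frac{g(s-g)}2-\frac12\sum_z\varepsilon_z(s-1-g-\varepsilon_z).
\end{align*}
No vertex of $L$ is heavy, so $s-1-g-\varepsilon_z\ge\ell$ for every $z$. Consequently
\[
\varepsilon_z(s-1-g-\varepsilon_z)\ge\min\{\varepsilon_z,\ell\}(s-1-2\ell)\ge\min\{\varepsilon_z,\ell\}\frac{s-2}3.
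\]
Also $g(s-g)/2-\binom g3\ge g(s-2)/6$, because $s\ge6g^2$. This proves \eqref{eq-L3}.

An independent triple has at most $s-3$ common non-neighbors, so $\binom t3i_t(L)\le\binom{s-3}{t-3}i_3(L)$. With \eqref{eq-L3}, this yields
\begin{equation}\label{eq-Lt}
i_t(L)\le\binom st-\frac D{t(t-1)}\binom{s-2}{t-2}.
\end{equation}
There are at most $D$ non-adjacent pairs between $Q$ and $L$. Since the vertices of $Q$ are heavy, at most $D\binom{2\ell}{t-2}$ independent $t$-sets meet both $Q$ and $L$.

It remains to count the sets inside $Q$. We have $\chi(G[Q])\ge k-1-D$. This is trivial if $D\ge\ell$. Otherwise $L$ has maximum degree at most $D$, so $\chi(L)\le D+1$. Add $g$ isolated vertices to $G[Q]$, and apply the theorem with minimum degree bound zero. This gives $i_t(G[Q])\le i_t(K_b\cup E_{\ell-b})$, where $b=\max\{1,k-1-D\}$. The graph $K_b\cup E_{\ell-b}$ is obtained from $K_{k-1}\cup E_{\ell-k+1}$ by deleting at most $D(k-2)$ edges. Therefore
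\[
i_t(G[Q])\le i_t(K_{k-1}\cup E_{\ell-k+1})+D(k-2)\binom\ell{t-2}.
\]
Combining this with \eqref{eq-Lt} and the count of sets meeting both parts, we get
\[
i_t(G)\le i_t(G^*)+D(\beta_t-\lambda_t),
\]
where
\[
\beta_t=\binom{2\ell}{t-2}+(k-2)\binom\ell{t-2},\qquad\lambda_t=\frac1{t(t-1)}\binom{s-2}{t-2}.
\]
Here $\beta_3=k\ell\le(s-2)/6=\lambda_3$. For $3\le t\le2\ell+1$,
\[
\frac{\beta_{t+1}}{\beta_t}\le\frac{2\ell}{t-1}\le\frac{4\ell}{t+1}\le\frac{s-t}{t+1}=\frac{\lambda_{t+1}}{\lambda_t},
\]
and $\beta_t=0$ for $t>2\ell+2$. So $\beta_t\le\lambda_t$ for every $t\ge3$, which completes the proof.
\end{proof}

The last proof is a direct comparison.

\begin{proof}[Proof of Theorem \ref{thm-counter}]
To obtain $G'$ from $G^*$, detach one vertex of the $K_{k-1}$ from the rest of that clique, and add an edge inside $E_{n-\ell}$. The first change creates $(k-2)\binom{\ell-k+1}{t-2}$ independent $t$-sets, and the second destroys $\binom{n-\ell-2}{t-2}$. Hence
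\[
i_t(G')-i_t(G^*)=(k-2)\binom{\ell-k+1}{t-2}-\binom{n-\ell-2}{t-2}.
\]
For $t=3$ this equals $2\ell+(k-3)(\ell-k)-n$. For $k=4$ and $n=2\ell$ it equals $\frac{\ell-2t+2}{\ell-2}\binom{\ell-2}{t-2}$. Both are positive in the stated ranges.
\end{proof}

\section{Concluding Remarks}

We have not decided the fixed-size conjecture of \cite{EKS} when $2(k-1)/3<\ell<k$ and $n<7k^2$. By Lemma \ref{lem-core}(a) and the double counting used for \eqref{eq-Lt}, its minimum degree form in the whole range $k>\ell$ is equivalent to a positive answer to the following question.

\begin{question}
Does every $k$-critical graph on $n$ vertices have at most $\binom{n-k+1}3$ independent triples?
\end{question}

For $k\le\ell$, the graph $G'$ may already mark the exact point at which $G^*$ takes over.

\begin{question}
If $3\le k\le\ell$ and $n\ge2\ell+(k-3)(\ell-k)$, does $G^*$ maximize $i_t$ for every $t\ge3$?
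\end{question}

For large $n$, the maximizer in Theorem \ref{thm-total} is unique among $k$-chromatic graphs \cite{EKS}. This is not so in general. The triangular prism ties with $G^*$ for $(n,k,\ell)=(6,3,3)$, and $G'$ ties with $G^*$ whenever $k=4$ and $n=2\ell$.

\begin{question}
Which graphs attain equality in Theorem \ref{thm-total}?
\end{question}

\end{document}
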